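\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}

\title[Real Plane Curves with Many Real Cusps]{Real Plane Curves of Degree $d$ with Asymptotically $9d^2/32$ Real Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 1$ we construct an irreducible real plane curve of degree $4k$ whose singular points are $(9k^2-3k)/2$ ordinary cusps, all of them real. This raises the asymptotic lower bound for the number of real cusps on a curve of degree $d$ from the value $d^2/4$, given by patchworking, to $9d^2/32$. In particular, a curve can have far more real cusps than a count of parameters allows. The curves are preimages of the tricuspidal quartic under coverings of the plane induced by real isogenies of elliptic curves. We also obtain real surfaces in $\Pbb^3$ with many real singular points of type $A_2$.
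\end{abstract}

\maketitle

\section{introduction}

Let $C\subset\Pbb^2$ be a reduced curve of degree $d$ with a real equation, and suppose that its singular points are nodes and ordinary cusps. A cusp is \emph{real} if it lies in $\Pbb^2(\Rbb)$. Write $\kappa_\Rbb(d)$ for the largest number of real cusps on such a curve. Curves of degree $d$ depend on $d(d+3)/2$ parameters and a cusp imposes two conditions, so one expects about $d^2/4$ cusps at most. Over $\Cbb$ this expectation is known to be wrong. We consider the real case.

\begin{question}\label{q}
What is the asymptotic size of $\kappa_\Rbb(d)$? In particular, does the strict inequality
\begin{equation}\label{strict}
\limsup_{d\to\infty}\frac{\kappa_\Rbb(d)}{d^2}>\frac14
\end{equation}
hold?
\end{question}

We prove \eqref{strict} by an explicit construction.

\begin{theorem}\label{main}
For every integer $k\geq1$ there is a real plane curve of degree $d=4k$, irreducible over $\Cbb$, which has exactly
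\begin{equation}\label{count}
\frac{9k^2-3k}{2}=\frac{9}{32}\,d^2-\frac38\,d
\end{equation}
singular points. Each of them is a real ordinary cusp.
\end{theorem}

\begin{corol}\label{limit}
The sequence $\kappa_\Rbb(d)/d^2$ converges, and its limit is at least $9/32=0.28125$.
\end{corol}

The family of curves of degree $4k$ with the number of cusps in \eqref{count} has expected dimension $k(9-k)$. This is negative for $k\geq10$.

Real cuspidal curves were studied by Shustin \cite{Sh} and by Itenberg and Shustin \cite{IS}. The patchworking method gives curves of degree $d$ with $\lfloor (d^2-3d+4)/4\rfloor$ real cusps; see the survey \cite{GS}. To our knowledge, $1/4$ is the best leading coefficient published in the real case. It is also the best that can be reached while the cusps impose independent conditions.

When the cusps are not required to be real, Hirano \cite{Hi} reached the coefficient $9/32$. It was improved to $283/960$ by Kulikov \cite{Ku}, and to $2567/8640$ by Calabri, Paccagnan and Stagnaro \cite{CPS}. In the other direction, Langer's orbifold Miyaoka--Yau inequality \cite{La} bounds the coefficient by $(125+\sqrt{73})/432=0.3091\ldots$. Corollary~\ref{limit} thus closes a little more than half of the gap between $1/4$ and this upper bound. We do not determine the exact value of the limit.

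From the complex constructions we take the idea of pulling a curve back under a covering of the plane whose branch locus has high contact with it. Hirano uses coverings of the form $(x:y:z)\mapsto(x^3:y^3:z^3)$. They are unsuitable for Question~\ref{q}, since only one of the nine preimages of a general real point is real.

We use instead the description of $\Pbb^2$ as a quotient of the square of an elliptic curve by $S_3$, a special case of \cite{Lo}. Isogenies then induce maps between projective planes, of a kind familiar in complex dynamics \cite{DJ}. These maps are elliptic versions of the folding polynomials used by Chmutov \cite{Ch} to construct surfaces with many nodes, and by Breske, Labs and van Straten \cite{BLS} to make those nodes real. We choose the isogeny that multiplies only the real period, as in Zolotarev's classical elliptic analogue of the Chebyshev polynomials. The constant $9/32$ comes from an explicit smooth cubic whose dual curve has three real points of triple contact with the tricuspidal quartic.

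Combined with Chmutov's method, Theorem~\ref{main} also gives real surfaces of degree $d$ with asymptotically $9d^3/64$ real singular points of type $A_2$ (Corollary~\ref{surfaces}).

The proof has four steps.
\begin{enumerate}
\item To a smooth real cubic $E$ with two real components we attach coverings of the dual plane. They are branched along the dual curve of $E$, and many of their fibers consist of real points only.
\item We determine the singularities of the preimage of a cuspidal curve in suitable position with respect to $E$.
\item We exhibit a cubic $E$ for which the tricuspidal quartic is in such a position.
\item We count the cusps and deduce the corollaries.
\end{enumerate}

All varieties are complex, and a real variety is one equipped with a complex conjugation. From now on a cusp means an ordinary cusp, with local analytic equation $y^2=x^3$.

\section{The first step: coverings of the plane}

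Fix a smooth real cubic $E\subset\Pbb^2$ such that $E(\Rbb)$ has two connected components. Conjugation permutes the nine flexes of $E$, so one of them is real. We take it as the origin of the group law. A real elliptic curve with two real components has a rectangular period lattice. Hence
\[
E=\Cbb/(\Zbb+i\tau\Zbb)
\]
for some $\tau>0$, with the real structure induced by $z\mapsto\bar z$. For $k\geq1$ put
\[
E_k=\Cbb/(k\Zbb+i\tau\Zbb),
\]
with the real structure induced by the same map. The identity of $\Cbb$ gives a real isogeny $\varphi:E_k\to E=E_1$ of degree $k$.

\begin{lemma}\label{real}
We have $\varphi^{-1}(E(\Rbb))=E_k(\Rbb)$.
\end{lemma}

\begin{proof}
The class of $z$ in $E_k$ is real if and only if $z-\bar z\in k\Zbb+i\tau\Zbb$, that is, $\operatorname{Im}z\in\frac{\tau}{2}\Zbb$. This condition does not involve $k$.
\end{proof}

We write $[a]$ for a point $a$ regarded as a divisor. Let $P_k$ be the complete linear system $|3[0]|$ on $E_k$. By Abel's theorem,
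\[
P_k=\{[a]+[b]+[c]\ :\ a,b,c\in E_k,\ a+b+c=0\}.
\]
It is a projective plane over $\Rbb$, and its real points are the divisors invariant under conjugation.

Sending a line to the divisor that it cuts on $E$ identifies the dual plane with $P_1$. The nonreduced divisors then form the dual curve $S=E^\vee$. The divisors $3[a]$ are the nine flex tangents of $E$.

Consider the abelian surface
\[
X_k=\{(a,b,c)\in E_k^3\ :\ a+b+c=0\}
\]
and the map $\pi_k:X_k\to P_k$ given by $(a,b,c)\mapsto[a]+[b]+[c]$. This map is finite, its fibers are the orbits of $S_3$, and its target is smooth. It is therefore the quotient map by $S_3$. Applying $\varphi$ to each coordinate gives an $S_3$-equivariant \'etale map $\Phi:X_k\to X_1$ of degree $k^2$. It descends to a finite morphism
\[
f_k:P_k\to P_1,\qquad f_k\circ\pi_k=\pi_1\circ\Phi .
\]
The map $f_k$ commutes with conjugation and has topological degree $k^2$. Since its source and target are projective planes, $f_k^*\mathcal{O}(1)=\mathcal{O}(k)$.

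\begin{prop}\label{cover}
Let $D\in P_1$.
\begin{enumerate}
\item If $D\notin S$, then $D$ has $k^2$ preimages under $f_k$, and $f_k$ is a local isomorphism at each of them.
\item Suppose that $D=2[a]+[c]$ with $a\neq c$. There are local coordinates $(x,t)$ at $D$ in which $S=\{t=0\}$. The fiber of $f_k$ over $D$ consists of $k$ points where $f_k$ is a local isomorphism, and $k(k-1)/2$ points where it has the local form $(x,y)\mapsto(x,t)=(x,y^2)$.
\item If $D$ is supported on $E(\Rbb)$, then every point of $f_k^{-1}(D)$ is real.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A point of $X_1$ over $D$ has trivial stabilizer in $S_3$, and so do its preimages in $X_k$. Thus $\pi_1$, $\Phi$ and $\pi_k$ are local isomorphisms at all the points concerned.

(2) The stabilizer of $(a,a,c)\in X_1$ is generated by the transposition of the first two entries. Write nearby points as $(a+x+y,\,a+x-y,\,c-2x)$. The transposition acts by $(x,y)\mapsto(x,-y)$. So $x$ and $t=y^2$ are local coordinates at $D$, and $S=\{t=0\}$.

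The preimages of $D$ are the divisors $[a']+[b']+[c']$, where $\{a',b'\}$ is an unordered pair of points of $\varphi^{-1}(a)$, possibly equal, and $c'=-a'-b'$. As $\varphi(c')=c\neq a$, the point $c'$ differs from $a'$ and $b'$.

For the $k$ pairs with $a'=b'$, the points $(a',a',c')$ and $(a,a,c)$ have the same stabilizer. The equivariant local isomorphism $\Phi$ then induces a local isomorphism of the quotients. For the $k(k-1)/2$ pairs with $a'\neq b'$, the map $\pi_k$ is a local isomorphism at $(a',b',c')$. There $f_k$ has the same local form as $\pi_1$.

(3) By Lemma~\ref{real}, every divisor in $f_k^{-1}(D)$ is supported on $E_k(\Rbb)$, and is therefore invariant under conjugation.
\end{proof}

\section{The second step: pulling back a curve}

We keep the notation of the previous section. The following conditions ensure that the preimage of a curve has only real cusps as singularities.

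\begin{defin}\label{adapted}
An irreducible real curve $C\subset P_1$ is \emph{adapted} to $E$ if:
\begin{enumerate}
\item[(a)] every singular point of $C$ is a cusp, and corresponds to a line meeting $E$ in three distinct real points;
\item[(b)] no point of $C$ corresponds to a flex tangent of $E$;
\item[(c)] at every point of $C\cap S$ the intersection number of $C$ and $S$ is $1$ or $3$, and the points where it is $3$ are real.
\end{enumerate}
The points with intersection number $3$ are the \emph{triple contacts} of $C$.
\end{defin}

\begin{prop}\label{pullback}
Let $C$ be a curve of degree $e$ adapted to $E$, with $\kappa$ cusps and $n$ triple contacts. Then $C_k=f_k^*C$ is a reduced and irreducible real curve of degree $ek$. It has exactly
\[
\kappa k^2+n\,\frac{k(k-1)}{2}
\]
singular points, and all of them are real cusps.
\end{prop}

\begin{proof}
The divisor $C_k$ is real and has degree $ek$. We examine it above each point $D\in C$.

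Suppose first that $D\notin S$. By Proposition~\ref{cover}(1), the germ of $C_k$ at each of the $k^2$ preimages of $D$ is isomorphic to $(C,D)$. By (a), every cusp of $C$ lies outside $S$, and its preimages are real by Proposition~\ref{cover}(3). This gives $\kappa k^2$ real cusps.

Now suppose that $D\in S$. By (a), $C$ is smooth at $D$. By (b), $D=2[a]+[c]$ with $a\neq c$. Let $h(x,t)$ be a local equation of $C$ in the coordinates of Proposition~\ref{cover}(2). The curve $C_k$ is smooth at the $k$ unramified preimages of $D$. At the other $k(k-1)/2$ preimages its equation is $h(x,y^2)=0$.

If $h(x,0)$ vanishes to order $1$, this germ is smooth. Otherwise $D$ is a triple contact, so $h(x,0)=\lambda x^3+O(x^4)$ with $\lambda\neq0$. Since $C$ is smooth at $D$, the derivative $\mu=h_t(0,0)$ is nonzero. Give $x$ and $y$ the weights $2$ and $3$. Then
\[
h(x,y^2)=\lambda x^3+\mu y^2+(\text{terms of weight greater than }6),
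\]
which defines a cusp. By (c), the divisor $2[a]+[c]$ is invariant under conjugation, so both $a$ and $c$ are real. Proposition~\ref{cover}(3) shows that these $k(k-1)/2$ cusps are real.

We have found all singular points of $C_k$. They are finite in number, so $C_k$ is reduced. Two distinct components of $C_k$ would meet at a point with at least two branches. A cusp has only one branch, so $C_k$ is irreducible.
\end{proof}

We will produce triple contacts in the plane of $E$ and transfer them to the dual plane. For this we use the following classical fact.

\begin{lemma}\label{dual}
Let two smooth germs of plane curves meet with intersection number $3$ at a point which is not a flex of the first germ. Then the point is not a flex of the second germ either. The dual germs are smooth and also meet with intersection number $3$.
\end{lemma}

\begin{proof}
In suitable affine coordinates the germs are graphs
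\[
y=g_j(x)=\lambda x^2+\mu_jx^3+O(x^4),\qquad j=1,2,
\]
with $\lambda\neq0$ and $\mu_1\neq\mu_2$. Their tangent lines are $y=sx-t$, where $s=g_j'(x)$ and $t=xg_j'(x)-g_j(x)$. Eliminating $x$, we find that the dual germs are the graphs
\[
t=\frac{s^2}{4\lambda}-\frac{\mu_js^3}{8\lambda^3}+O(s^4).
\]
These first differ in degree $3$.
\end{proof}

\section{The third step: a quartic and a cubic}

In this section $(u:v:w)$ are coordinates on $\Pbb^2$, and $p,q,r$ are parameters subject to
\[
p+q+r=0 .
\]

Let $\Gamma$ be the curve parametrized by $(u:v:w)=(p^3:q^3:r^3)$. It is the nodal cubic
\[
(u+v+w)^3=27uvw,
\]
and the parametrization is its normalization. The node $(1:1:1)$ comes from the two nonreal parameters $(1:\omega:\omega^2)$ and $(1:\omega^2:\omega)$, where $\omega=e^{2\pi i/3}$. Thus distinct real parameters give distinct smooth points of $\Gamma$. The tangent line at the parameter $(p:q:r)$ is
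\begin{equation}\label{tangent}
q^2r^2\,u+r^2p^2\,v+p^2q^2\,w=0 .
\end{equation}
In the dual coordinates $(U:V:W)$, the dual curve $Q=\Gamma^\vee$ is therefore the tricuspidal quartic
\[
U^2V^2+V^2W^2+W^2U^2=2UVW(U+V+W).
\]
Its only singularities are cusps at the three coordinate points. They correspond to the lines $u=0$, $v=0$ and $w=0$. These are the tangents at the three flexes of $\Gamma$, whose parameters satisfy $pqr=0$.

Let $E$ be the cubic defined by
\[
G(u,v,w)=u^2v+v^2w+w^2u+2(uv^2+vw^2+wu^2)+18uvw .
\]
We first check that the preceding sections apply to $E$.

\begin{lemma}\label{smooth}
The cubic $E$ is smooth, and $E(\Rbb)$ has two connected components.
\end{lemma}

\begin{proof}
As a polynomial in $w$,
\[
G=(u+2v)w^2+(2u^2+18uv+v^2)w+uv(u+2v).
\]
The middle coefficient equals $-27$ at $(u,v)=(-2,1)$, so the three coefficients have no common factor. The discriminant is
\begin{align*}
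\Delta(u,v)&=(2u^2+18uv+v^2)^2-4uv(u+2v)^2\\
&=4u^4+68u^3v+312u^2v^2+20uv^3+v^4 .
\end{align*}
It is positive on $\Rbb^2\smallsetminus\{0\}$: use the first expression when $uv<0$, and the second when $uv\geq0$.

A positive definite binary quartic with a multiple root is a square. Comparing the coefficients of $u^4$, $u^3v$ and $v^4$, we see that $\Delta$ could only be the square of $2u^2+17uv\pm v^2$. The coefficient of $uv^3$ would then be $\pm34$, which it is not. So $\Delta$ has four distinct roots.

It follows that $G$ is irreducible, and that the normalization of $E$ is the genus one curve $y^2=\Delta(u,v)$. An irreducible cubic of geometric genus one is smooth, so $E$ is isomorphic to this curve over $\Rbb$. Its real locus has the two components $y=\sqrt\Delta$ and $y=-\sqrt\Delta$.
\end{proof}

The triple contacts come from the following identity.

\begin{lemma}\label{cube}
If $p+q+r=0$, then
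\[
G(p^3,q^3,r^3)=(pq^2+qr^2+rp^2)^3=-(p^3-3pq^2-q^3)^3 .
\]
Consequently $\Gamma\cap E$ consists of three real points. Each is a smooth point of $\Gamma$, is not a flex of $\Gamma$, and has intersection number $3$.
\end{lemma}

\begin{proof}
Put
\[
A=pq^2+qr^2+rp^2,\qquad B=p^2q+q^2r+r^2p,\qquad P=pqr .
\]
Then $A+B+3P=(p+q+r)(pq+qr+rp)=0$, and hence
\begin{equation}\label{abp}
A^3+B^3+27P^3=9ABP .
\end{equation}
The elementary symmetric functions of $pq^2,qr^2,rp^2$ are $A$, $BP$ and $P^3$. Those of $p^2q,q^2r,r^2p$ are $B$, $AP$ and $P^3$. For $(u,v,w)=(p^3,q^3,r^3)$, Newton's formula for the sum of cubes gives
\begin{align*}
uv^2+vw^2+wu^2&=A^3-3ABP+3P^3,\\
u^2v+v^2w+w^2u&=B^3-3ABP+3P^3 .
\end{align*}
Thus $G(p^3,q^3,r^3)=2A^3+B^3+27P^3-9ABP$, which equals $A^3$ by \eqref{abp}. Substituting $r=-p-q$ gives $A=-(p^3-3pq^2-q^3)$.

The polynomial $s^3-3s-1$ has one root in each of the intervals $(-2,-1)$, $(-1,0)$ and $(0,2)$. So $A$ vanishes at three distinct real parameters, and none of them satisfies $pqr=0$. The last assertion follows.
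\end{proof}

\begin{lemma}\label{noflex}
None of the lines \eqref{tangent} is a flex tangent of $E$.
\end{lemma}

\begin{proof}
If $pqr=0$, the line \eqref{tangent} is a coordinate line. The form $G$ is invariant under cyclic permutation of the variables, and
\begin{equation}\label{coord}
G(u,v,0)=uv(u+2v).
\end{equation}
So each coordinate line meets $E$ in three distinct real points.

Put $\alpha=p^2$, $\beta=q^2$ and $\gamma=r^2=(p+q)^2$. If $pqr\neq0$, the line \eqref{tangent} is parametrized by $(\alpha x:\beta y:-\gamma(x+y))$. Write
\[
G\bigl(\alpha x,\beta y,-\gamma(x+y)\bigr)=c_0x^3+c_1x^2y+c_2xy^2+c_3y^3 .
\]
If the line is a flex tangent, this binary cubic is the cube of a linear form. In that case
\[
H_1=c_1^2-3c_0c_2,\qquad H_2=c_1c_2-9c_0c_3,\qquad H_3=c_2^2-3c_1c_3
\]
all vanish. The $H_j$ are forms in $p,q$ with integer coefficients. The subscheme of $\Pbb^1_\Zbb$ that they define is proper over $\Zbb$. So if they have a common zero in $\Pbb^1(\Cbb)$, they also have one in $\Pbb^1(\overline{\Fbb}_2)$. We show that there is no such zero.

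Modulo $2$ we have $G=u^2v+v^2w+w^2u$ and $\gamma=\alpha+\beta$. Therefore
\[
c_0=\alpha\gamma^2,\qquad c_1=\alpha^2\beta,\qquad
c_2=\gamma(\alpha^2+\alpha\beta+\beta^2),\qquad c_3=\beta^2\gamma ,
\]
and
\[
H_1=\alpha(\alpha^5+\alpha^2\beta^3+\beta^5),\qquad
H_2=\alpha\beta(\alpha+\beta)(\alpha^3+\alpha\beta^2+\beta^3).
\]
If $\alpha=0$, then $H_3=\beta^6\neq0$. If $\alpha\neq0$ and $H_1=0$, then $\beta\neq0$ and $\alpha/\beta$ is a root of $s^5+s^2+1$. This polynomial is irreducible over $\Fbb_2$, since it is not divisible by $s$, $s+1$ or $s^2+s+1$. Hence $\alpha/\beta$ has degree $5$ over $\Fbb_2$. The displayed factors of $H_2$ have degree at most $3$, so $H_2\neq0$.
\end{proof}

\begin{prop}\label{seed}
The quartic $Q$ is adapted to $E$, and has three cusps and three triple contacts.
\end{prop}

\begin{proof}
The cusps of $Q$ correspond to the coordinate lines, so condition (a) of Definition~\ref{adapted} follows from \eqref{coord}. Condition (b) is Lemma~\ref{noflex}. In particular, $Q$ and $S$ are both smooth at every point of $Q\cap S$.

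Let $a_1,a_2,a_3$ be the points of $\Gamma\cap E$, and let $D_j$ be the common tangent of $\Gamma$ and $E$ at $a_j$. These lines are real. They are distinct, because a smooth cubic has no bitangent. By Lemmas~\ref{cube} and~\ref{dual}, the curves $Q$ and $S$ have intersection number $3$ at each $D_j$.

Conversely, suppose that $Q$ and $S$ are tangent at a point $D=2[a]+[c]$. By biduality, the tangent line of $S$ at $D$ is the pencil of lines through $a$, and the tangent line of $Q$ at $D$ is the pencil of lines through a point of $\Gamma$. The two pencils coincide, so $a\in\Gamma\cap E$ and $D$ is one of the $D_j$. All other intersections of $Q$ and $S$ are therefore transversal. This proves (c).
\end{proof}

\section{Coda: the fourth step}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{smooth} and Proposition~\ref{seed}, we may apply Proposition~\ref{pullback} to $Q$, with $e=4$ and $\kappa=n=3$. The real curve $f_k^*Q$ is irreducible of degree $4k$. Its singular points are real cusps, and their number is
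\[
3k^2+\frac{3k(k-1)}{2}=\frac{9k^2-3k}{2}.\qedhere
\]
\end{proof}

In the remaining proofs $T_m$ is the Chebyshev polynomial, defined by $T_m(\cos\theta)=\cos m\theta$. Its critical points are real and nondegenerate, and its critical values lie in $\{-1,1\}$. Every point of the interval $(-1,1)$ has $m$ distinct real preimages.

\begin{proof}[Proof of Corollary~\ref{limit}]
Adding a general real line to a curve creates only nodes, so $\kappa_\Rbb(d)$ is nondecreasing. We claim that
\begin{equation}\label{mult}
\kappa_\Rbb(me)\geq m^2\kappa_\Rbb(e)\qquad\text{for all } m,e\geq1.
\end{equation}

Let $C$ be a curve of degree $e$ with $\kappa_\Rbb(e)$ real cusps. Take general real affine coordinates, scaled so that these cusps lie in the square $|x|<1$, $|y|<1$. By generality, $C$ is transversal to the lines $x=\pm1$, $y=\pm1$ and the line at infinity, and avoids the points where two of these five lines meet.

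The map $(x,y)\mapsto(T_m(x),T_m(y))$ extends to a finite endomorphism of $\Pbb^2$, branched only along the five lines. Above a smooth point of their union it has the local form $(s,t)\mapsto(s,t^j)$ for some $j\geq1$, where the line is given by the vanishing of the second coordinate. So the preimage of $C$ is smooth above the five lines, and elsewhere it is locally isomorphic to $C$. It has degree $me$, only nodes and cusps, and $m^2\kappa_\Rbb(e)$ real cusps. This proves \eqref{mult}.

Together with monotonicity, \eqref{mult} gives $\kappa_\Rbb(d)\geq\lfloor d/e\rfloor^2\kappa_\Rbb(e)$. Hence
\[
\liminf_{d\to\infty}\frac{\kappa_\Rbb(d)}{d^2}\geq\sup_{e}\frac{\kappa_\Rbb(e)}{e^2}.
\]
The supremum is finite by the genus formula, so the sequence converges to it. By Theorem~\ref{main} it is at least $9/32$.
\end{proof}

\begin{corol}\label{surfaces}
For every $k\geq1$ there is a real surface of degree $4k$ in $\Pbb^3$ with exactly $9k^3-3k^2$ singular points, all of them real and of type $A_2$.
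\end{corol}

\begin{proof}
We follow the method of \cite{Ch}. Let $F(x,y)$ be a real affine equation of the curve in Theorem~\ref{main}, in a chart whose line at infinity is transversal to the curve. Choose a real $\varepsilon\neq0$ such that $-2\varepsilon$ is not a critical value of $F$, and consider the surface
\[
F(x,y)+\varepsilon\,(T_{4k}(z)+1)=0 .
\]
Its section by the plane at infinity is smooth, so it has no singular points in that plane. At an affine singular point, $(x,y)$ is a critical point of $F$ and $z$ is a critical point of $T_{4k}$. The choice of $\varepsilon$ excludes $T_{4k}(z)=1$. So the singular points are those where $(x,y)$ is a cusp of the curve and $z$ is one of the $2k$ critical points with $T_{4k}(z)=-1$. Each is real and of type $A_2$, and their number is $2k\cdot(9k^2-3k)/2$.
\end{proof}

\end{document}
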